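\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\lto}{\multimap}
\newcommand{\str}[1]{\ulcorner #1\urcorner}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\lin}[1]{\lVert #1\rVert_{\mathrm{lin}}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\Or}{\mathsf{or}}
\newcommand{\Nand}{\mathsf{nand}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Let}[2]{\mathsf{let}\ #1=#2\ \mathsf{in}\ }
\newcommand{\br}{\mathrm{br}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\call}[2]{[#1\mid #2]}
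\newcommand{\PT}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}

\title{Nondeterminism via Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-idempotent intersection type derivations are known to measure deterministic time. We prove that \emph{idempotent} derivations measure \emph{nondeterministic} time, although the terms being typed belong to the ordinary, deterministic $\lambda$-calculus. It follows that programs can be linearized with polynomial overhead if and only if $\PT=\NP$. We also determine which contractions are responsible. Those at types of order at most one cause no superpolynomial slowdown. At order two, $k$ contractions cost a factor $2^k$, and a linear exponent is necessary under the Exponential Time Hypothesis. At orders up to $r$, they cost at most a tower of height $r-1$ in $O(k)$, whatever the size of the derivation.
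\end{abstract}

\section{Introduction}

Intersection types were designed to answer a qualitative question: a term is typable exactly when it terminates~\cite{CDV}. Linear logic~\cite{Girard} led to a quantitative reading of the same discipline. Once $a\cap a$ is distinguished from $a$, a derivation has to account for every use of every argument, and de Carvalho proved that the size of the smallest derivation is the running time of Krivine's machine~\cite{deCarvalho}. Since head evaluation and Turing machines simulate each other with polynomial overhead~\cite{ADL}, non-idempotent derivations are an \emph{invariant cost model} for deterministic time. Idempotent derivations seem unfit for such a role. They include the simply typed ones, and the evaluation of simply typed terms takes non-elementary time~\cite{Statman}.

The passage from one kind of derivation to the other is called \emph{linearization}. It has been studied as a transformation of terms~\cite{Kfoury}, as a relation between denotational models~\cite{Ehrhard}, and as a unification problem~\cite{PR}. Dal Lago and Olimpieri~\cite{DLO} place both kinds of derivations in one language, the structural resource $\lambda$-calculus, where contraction is explicit and a terminating rewrite relation removes it. These results say that contraction can be eliminated. For a fixed term the cost is necessarily non-elementary, because the outcome records an entire evaluation.

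This leaves open what contraction is worth as a computational resource. Which problems are solved by programs whose idempotent derivations are small? If a program has small idempotent derivations, does some equivalent program have small linear ones? Which contractions are the expensive ones?

Our main result answers the first question. \emph{The size of the smallest idempotent derivation is an invariant cost model for nondeterministic time} (Theorem~\ref{th:inv}). Every nondeterministic Turing machine is matched by one $\lambda$-term which accepts the same strings, and whose derivations are polynomial in the length of the input and of the shortest accepting run. The converse holds as well. No choice operator is added to the calculus: the guesses of the machine are made by the derivation. In particular, polynomial-size derivations characterize $\PT$ without contraction and $\NP$ with it, and the second question turns out to be \emph{equivalent} to $\PT=\NP$ (Theorem~\ref{th:lin}).

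For the third question, we bound evaluation in terms of the number of contractions and the order of their types (Theorem~\ref{th:count}). The bound is linear in the size of the derivation and is insensitive to the orders of its linear parts. Combined with an untyped memoizing machine (Theorem~\ref{th:memo}), it reveals a sharp threshold. Arbitrarily many contractions of order at most one still give $\PT$, while contractions of order two already give $\NP$. Each of the latter at most doubles the bound on the number of machine steps, and two of them suffice to simulate a nondeterministic bit.

\section{An Informal Look at Exhaustive Search}\label{sec:informal}

Let $\true=\lambda ab.a$ and $\false=\lambda ab.b$. We write intersections as lists and use a single atom $o$, the type of computations that terminate. Three types describe the behaviour of a Boolean:
\[
B_1=\seq{o}\lto\seq{}\lto o,\qquad
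B_0=\seq{}\lto\seq{o}\lto o,\qquad
B_?=\seq{o}\lto\seq{o}\lto o .
\]
The first says that the left branch is selected, and the second that the right one is. The third is the usual simple type of Booleans. It says that some branch is selected.

Consider a search over one bit,
\[
Q=\Or\,(g\,\true)\,(g\,\false),
\]
and suppose that $g\,\false$ is true. Evaluation starts with $g\,\true$, which may be expensive. To derive $Q:B_1$, however, it is enough to know that this first call returns, since either answer leads to the same result. So two assumptions on $g$ suffice:
\[
G=\seq{B_?}\lto B_?\qquad\text{and}\qquad H=\seq{B_0}\lto B_1 .
\]
We call the first \emph{generic} and the second \emph{precise}. Moreover, $Q$ itself has the generic type $B_?$, obtained by using the assumption $G$ twice. This is a contraction, at a type of order two.

Now stack $n$ such searches, so that evaluation explores a tree with $2^n$ leaves. Give each level one generic and one precise typing. The precise typings follow a path to a satisfying assignment, and the generic ones cover all the subtrees hanging off that path. Contraction lets a single generic typing serve every node of its level. The derivation therefore has polynomial size, and the choices made in it spell out the assignment.

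Section~\ref{sec:np} turns this observation into a simulation of arbitrary nondeterministic machines. Section~\ref{sec:cost} shows that contraction on Booleans alone, or on any other data of order one, could not have the same effect unless $\PT=\NP$.

\section{Preliminaries}

\subsection{Programs}

We use $\lambda$-terms with one inert constant, which serves to observe termination:
\[
M,N::=x\mid\star\mid\lambda x.M\mid MN .
\]
A term is \emph{pure} if $\star$ does not occur in it, and a \emph{program} is a closed term. Weak head reduction is $(\lambda x.P)\,Q\,\vec S\to P\{Q/x\}\,\vec S$. A program \emph{converges} if it reduces to $\star$. By standardization~\cite{Barendregt}, a term which is $\beta$-equal to $\star$, or to a variable, reaches it by weak head reduction. We abbreviate $(\lambda x.N)M$ as $\Let{x}{M}N$. Turing's fixed point combinator $\Theta$ satisfies $\Theta F\to^2F(\Theta F)$.

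Binary strings have their Scott encodings,
\[
\str{\varepsilon}=\lambda x_0x_1y.\,y,\qquad \str{bw}=\lambda x_0x_1y.\,x_b\str{w}.
\]
A program $M$ \emph{accepts} $w$ if $M\str{w}$ converges. Two programs are \emph{equivalent} if they accept the same strings. We rely on the following form of the simulation of Turing machines.

\begin{proposition}[\cite{ADL,DLA}]\label{pr:tm}
For every polynomial-time function $f$ on binary strings there is a program $F$ such that $F\str{w}$ reduces to $\str{f(w)}$ in $\poly(|w|)$ weak head steps.
\end{proposition}

Throughout, the polynomial denoted by $\poly$ may depend on the fixed machine or program under discussion. We set $\exp_0(x)=x$ and $\exp_{h+1}(x)=2^{\exp_h(x)}$.

\subsection{Certificates}

Types and resource terms are given by the following grammars, where $n\geq0$:
\[
a::=o\mid\seq{a_1,\dots,a_n}\lto a,
\qquad
t,u::=x^i\mid\star\mid\lambda x^{[n]}.t\mid t\seq{u_1,\dots,u_n}.
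\]
The binder $\lambda x^{[n]}$ introduces the \emph{slots} $x^1,\dots,x^n$, and $\seq{u_1,\dots,u_n}$ is a \emph{bag}. A context $\Gamma$ assigns lists of types to variables. The typing rules are
\[
\frac{}{\Gamma\vdash\star:o}
\qquad
\frac{\Gamma(x)=\seq{a_1,\dots,a_n}}{\Gamma\vdash x^i:a_i}
\qquad
\frac{\Gamma,x:\seq{a_1,\dots,a_n}\vdash t:a}
{\Gamma\vdash\lambda x^{[n]}.t:\seq{a_1,\dots,a_n}\lto a}
\]
\[
\frac{\Gamma\vdash t:\seq{a_1,\dots,a_n}\lto a\qquad(\Gamma\vdash u_i:a_i)_{i=1}^n}
{\Gamma\vdash t\seq{u_1,\dots,u_n}:a}.
\]
Approximation is defined inductively. We have $x^i\lhd x$ and $\star\lhd\star$. If $t\lhd M$, then $\lambda x^{[n]}.t\lhd\lambda x.M$. If moreover $u_i\lhd N$ for every $i$, then $t\seq{u_1,\dots,u_n}\lhd MN$. The size of a resource term is given by
\[
|x^i|=|\star|=1,\qquad|\lambda x^{[n]}.t|=1+n+|t|,\qquad
|t\seq{u_1,\dots,u_n}|=1+|t|+\textstyle\sum_i|u_i| .
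\]

Every type has the form $\vec a_1\lto\cdots\lto\vec a_m\lto o$, where $m$ is its \emph{arity}. Its \emph{order} is $0$ if $m=0$. Otherwise it is one plus the largest order of a member of some $\vec a_i$, with $\max\emptyset=0$.

\begin{definition}[Certificates]
A \emph{certificate} of type $a$ for a program $M$ is a closed $t\lhd M$ together with a derivation of $\vdash t:a$. When no type is mentioned, it is $o$. A slot with $m\geq2$ occurrences accounts for $m-1$ \emph{contractions}, whose order is that of the type of the slot. A certificate is \emph{linear} if each slot occurs exactly once. We write $\norm{M}$ and $\lin{M}$ for the least size of a certificate and of a linear certificate for $M$, with value $\infty$ if there is none.
\end{definition}

By a subterm of a certificate we always mean an occurrence. The derivation gives each subterm a type, and hence an order.

\begin{remark}
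These resource terms are the cartesian polyadic approximations of~\cite{MPV}. In the calculus of~\cite{DLO}, they are the terms whose binders carry ground morphisms, the morphism being the map from occurrences to slots. They also present the strict idempotent intersection type system with empty intersections~\cite{vanBakel}. Indeed, let a derivation in that system have size $1$ per variable, constant and application, and $1+n$ per abstraction over an intersection of $n$ types. Enumerating each intersection gives a certificate of the same size. Conversely, replacing lists by sets and dropping redundant members of bags gives a derivation which is no larger. Thus $\norm{M}$ is the size of the smallest idempotent derivation of $M:o$.
\end{remark}

\subsection{Expansion}

We need subject expansion with a bound that remains polynomial when iterated. The \emph{breadth} $\br(t)$ is the largest number of pairwise disjoint closed subterms of $t$. Clearly $\br(t)\leq|t|$.

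\begin{lemma}[Expansion]\label{le:exp}
Let $M\to^mM'$ be programs and let $t'$ be a certificate of type $a$ for $M'$. Then $M$ has a certificate $t$ of type $a$ such that
\[
\br(t)\leq\br(t')+m,\qquad |t|\leq|t'|+2m(\br(t')+m).
\]
It has the same contractions as $t'$, and it is linear if $t'$ is.
\end{lemma}

The proof is in the Appendix. The next statement collects known facts~\cite{CDV,deCarvalho}.

\begin{proposition}\label{pr:adequacy}
A program converges if and only if it has a certificate. If $M\to^m\star$, then $m\leq\lin{M}\leq1+2m(m+1)$.
\end{proposition}

The existence of a linear certificate and the upper bound follow from Lemma~\ref{le:exp} with $t'=\star$. The other two assertions are recovered, independently, in Remark~\ref{re:sound}.

\section{From Witnesses to Certificates}\label{sec:np}

\subsection{Booleans and Circuits}

The term $\true$ has certificates of types $B_1$ and $B_?$, and $\false$ has certificates of types $B_0$ and $B_?$. Those of types $B_1$ and $B_0$ are linear. Let
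\[
\Or=\lambda pqab.\,p\,a\,(q\,a\,b),\qquad
\Nand=\lambda pqab.\,p\,(q\,b\,a)\,a .
\]
A bit is \emph{compatible} with itself and with $?$. We extend a Boolean operation to $\{0,1,?\}$ as in Kleene's logic~\cite{Kleene}: its value is the common value on all compatible inputs if there is one, and $?$ otherwise. In particular, $\Or(1,?)=\Or(?,1)=1$.

\begin{lemma}\label{le:kleene}
For $\mathsf{op}\in\{\Or,\Nand\}$ and $v,v'\in\{0,1,?\}$, the term $\mathsf{op}$ has a certificate of type $\seq{B_v}\lto\seq{B_{v'}}\lto B_{\mathsf{op}(v,v')}$ whose contractions have order $0$.
\end{lemma}
\begin{proof}
If $p$ has type $B_v$, then $p\,X_1\,X_0$ can be given type $o$ as soon as $X_i$ can for each bit $i$ compatible with $v$. The remaining branch, if any, gets the empty bag. Apply this to $p$ and then to $q$. The body of $\mathsf{op}$ needs the assumption $a:o$ only if some compatible inputs produce $1$, and it needs $b:o$ only if some produce $0$. These are the assumptions that $B_{\mathsf{op}(v,v')}$ provides. The variables $p$ and $q$ are used at most once.
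\end{proof}

Let $C$ be a circuit with inputs $x_1,\dots,x_n$, NAND gates $x_{n+1},\dots,x_m$, and output $x_m$. Gate $x_h$ reads two earlier wires $x_{l(h)}$ and $x_{r(h)}$. For $1\leq j\leq n$, define
\begin{align*}
Q_0&=\lambda x_1\dots x_n.\ \Let{x_{n+1}}{\Nand\,x_{l(n+1)}\,x_{r(n+1)}}\cdots\\
&\hspace{7.5em}\Let{x_m}{\Nand\,x_{l(m)}\,x_{r(m)}}x_m,\\
Q_j&=\lambda x_{j+1}\dots x_n.\ \Or\,(g_{j-1}\,\true\,x_{j+1}\cdots x_n)\,(g_{j-1}\,\false\,x_{j+1}\cdots x_n),\\
\Sat_C&=\Let{g_0}{Q_0}\Let{g_1}{Q_1}\cdots\ \Let{g_n}{Q_n}g_n .
\end{align*}

\begin{proposition}\label{pr:sat}
The pure program $\Sat_C$ is $\beta$-equal to $\true$ if $C$ is satisfiable, and to $\false$ otherwise. It always has a certificate of type $B_?$, and it has one of type $B_1$ if $C$ is satisfiable. Each has size $O(m+n^2)$, at most $2n$ contractions of order $2$, and none of higher order.
\end{proposition}
\begin{proof}
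By induction on $j$, the term bound to $g_j$ computes $\exists x_1\dots x_j.\,C$ as a function of $x_{j+1},\dots,x_n$. This proves the first assertion.

Let $G_j=\seq{B_?}\lto\cdots\lto\seq{B_?}\lto B_?$, with $n-j$ displayed arguments. Giving every wire the type $B_?$, Lemma~\ref{le:kleene} yields an approximant of $Q_0$ of type $G_0$ and size $O(m)$. For $j\geq1$, there is an approximant of $Q_j$ of type $G_j$ and size $O(n)$ which uses a slot $g_{j-1}^1:G_{j-1}$ twice. Together they form the certificate of type $B_?$.

Suppose that $v_1,\dots,v_n$ satisfies $C$, and let $v_h$ be the resulting value of each gate $x_h$. Put
\[
H_j=\seq{B_{v_{j+1}},B_?}\lto\cdots\lto\seq{B_{v_n},B_?}\lto B_1 .
\]
Giving each wire $x_h$ the type $B_{v_h}$ yields an approximant of $Q_0$ of type $H_0$, since $v_m=1$. For $j\geq1$, assume $g_{j-1}:\seq{G_{j-1},H_{j-1}}$. The call in $Q_j$ whose first argument encodes $v_j$ is approximated by
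\[
g_{j-1}^2\,\seq{s,s'}\,\seq{x_{j+1}^1,x_{j+1}^2}\cdots\seq{x_n^1,x_n^2}\ :\ B_1,
\]
where $s:B_{v_j}$ and $s':B_?$ are certificates for that argument. The other call is approximated by
\[
g_{j-1}^1\,\seq{s''}\,\seq{x_{j+1}^2}\cdots\seq{x_n^2}\ :\ B_?,
\]
where $s'':B_?$ is a certificate for the opposite Boolean. By Lemma~\ref{le:kleene}, their disjunction has type $B_1$, in whichever order they appear. We obtain an approximant of $Q_j$ of type $H_j$ and size $O(n)$.

Bind each $g_j$ to the bag consisting of the approximants of types $G_j$ and $H_j$, and end with $g_n^2:B_1$. For $j<n$, the slot $g_j^1$ has order $2$ and occurs three times, while $g_j^2$ occurs once. All other slots have order at most $1$.
\end{proof}

\subsection{From Families of Terms to Programs}

A polynomial-time family of terms can be generated by a single program, without introducing any contraction.

\begin{lemma}[Uniformity]\label{le:unif}
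Let $z\mapsto N_z$ be a polynomial-time map from strings to pure programs. There is a program $U$ such that $U\str{z}=_\beta N_z$ for all $z$, with the following property. Every certificate $t$ of type $a$ for $N_z$ yields a certificate of type $a$ for $U\str{z}$, of size $\poly(|z|+|t|)$. It has as many contractions of each order as $t$, and it is linear if $t$ is.
\end{lemma}

The proof, given in the Appendix, compiles $N_z$ to combinators. Next we let the program look for its own time bound.

\begin{lemma}[Search]\label{le:search}
In Lemma~\ref{le:unif}, suppose that each $N_z$ is $\beta$-equal to $\true$ or $\false$. There is a program $M$ which accepts $w$ if and only if $N_{1^T0w}=_\beta\true$ for some $T\geq0$.

Moreover, suppose that we are given a certificate of type $B_1$ for $N_{1^T0w}$ and, for each $i<T$, one of type $B_?$ or $B_0$ for $N_{1^i0w}$. Let $s$ be their total size. Then $M\str{w}$ has a certificate of size $\poly(|w|+s)$. Its contractions are those of the given certificates, and it is linear if they all are.
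\end{lemma}
\begin{proof}
Take $U$ from Lemma~\ref{le:unif} and put
\[
R=\Theta\bigl(\lambda f z.\ U\,z\,{\star}\,(f\,(\lambda x_0x_1y.\,x_1z))\bigr),
\qquad M=\lambda z.\,R\,(\lambda x_0x_1y.\,x_0z).
\]
Then $M\str{w}\to R\str{0w}$ and $R\str{z}\to^4U\str{z}\,{\star}\,(R\str{1z})$. For a fresh variable $y$, the term $U\str{z}\,{\star}\,y$ reduces to $\star$ if $N_z=_\beta\true$, and to $y$ otherwise. Weak head reduction is stable under substitution, so the first assertion follows.

For $i\leq T$, let $u_i$ be the certificate for $U\str{1^i0w}$ provided by Lemma~\ref{le:unif}. We build certificates $t_i$ for $R\str{1^i0w}$ by descending induction. To get $t_T$, expand $u_T\seq{\star}\seq{}$ by four steps. To get $t_i$ for $i<T$, expand $u_i\seq{\star}\seq{t_{i+1}}$ or $u_i\seq{}\seq{t_{i+1}}$ by four steps, according to the type of $u_i$.

Each round adds at most $|u_i|+5$ to the breadth. Hence all the breadths are bounded by $d=\sum_i(|u_i|+5)$, and each round adds $O(d)$ to the size, by Lemma~\ref{le:exp}. Since $T<s$, both $d$ and $|t_0|$ are polynomial in $|w|+s$. One more expansion gives the certificate for $M\str{w}$.
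\end{proof}

\subsection{Invariance}

For a nondeterministic Turing machine $\mathcal N$ accepting $w$, let $\mathrm{time}_{\mathcal N}(w)$ be the length of its shortest accepting run on $w$. We assume no time bound on $\mathcal N$.

\begin{theorem}[Invariance]\label{th:inv}\leavevmode
\begin{enumerate}
\item For every program $M$ there is a nondeterministic machine $\mathcal N$ accepting the same strings, such that for every accepted $w$,
\[
\mathrm{time}_{\mathcal N}(w)\leq\poly(|w|+\norm{M\str{w}}).
\]
\item For every nondeterministic machine $\mathcal N$ there is a program $M$ accepting the same strings, such that for every accepted $w$,
\[
\norm{M\str{w}}\leq\poly(|w|+\mathrm{time}_{\mathcal N}(w)).
\]
This bound is achieved by certificates whose contractions have order at most $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The machine guesses a closed resource term $t$ and checks that $t\lhd M\str{w}$. It then checks typability. Introduce an unknown for the type of each slot and each subterm, and regard an arrow with a list of length $n$ as a function symbol of arity $n+1$. The typing rules and the requirement $t:o$ form a first-order unification problem of size $O(|t|)$. Its solvability is decidable in polynomial time, and unknowns left free by a unifier can be set to $o$. Correctness follows from Proposition~\ref{pr:adequacy}.

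(2) The Cook--Levin construction~\cite{CookSAT} maps $1^T0w$, in polynomial time, to a circuit $C$ which is satisfiable if and only if $\mathcal N$ accepts $w$ within $T$ steps. Put $N_{1^T0w}=\Sat_C$, and $N_z=\false$ for strings $z$ of any other form. The program $M$ of Lemma~\ref{le:search} accepts the same strings as $\mathcal N$. For $T=\mathrm{time}_{\mathcal N}(w)$, Proposition~\ref{pr:sat} gives a certificate of type $B_1$ for round $T$, and one of type $B_?$ for every earlier round. Their total size is $\poly(|w|+T)$, so Lemma~\ref{le:search} gives the bound.
\end{proof}

\begin{remark}
The earlier rounds all fail, but the certificate never establishes this. Doing so would amount to refuting circuits. Their generic types show that each round either accepts or passes control to the next, which is enough.
\end{remark}

\section{The Cost of Contraction}\label{sec:cost}

We now bound the deterministic time needed to evaluate a program that has a small certificate. The evaluator will not be given the certificate, which is used only in the analysis.

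\subsection{Counting Visits}

Fix a certificate $t$ of type $o$. For each $j\geq0$ we define a machine which evaluates $t$ at orders $j$ and above, and merely traverses it at lower orders.

A state is a triple $(u,e,\pi)$, where the \emph{code} $u$ is a subterm of $t$, the environment $e$ maps variables to closures, and $\pi$ is a stack of closures. A closure is either a dummy $\bullet$ or a pair $c=(\seq{u_1,\dots,u_n},e)$. In the latter case, $(c,i)$ is a \emph{component} of $c$, with the type and order of $u_i$. Closures created by different transitions are regarded as different. The \emph{level-$j$ machine} has four rules:
\[
\begin{array}{lll}
\textit{push}&(u\seq{\vec u},e,\pi)\to(u,e,c\cdot\pi)&c=(\seq{\vec u},e)\text{ new},\\[2pt]
\textit{pop}&(\lambda x^{[n]}.u,e,c\cdot\pi)\to(u,e[x\mapsto c],\pi),&\\[2pt]
\textit{call}&(x^i,e,\pi)\to(u_i,e',\pi)&e(x)=(\seq{\vec u},e'),\ \ x^i\text{ of order}\geq j,\\[2pt]
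\textit{jump}&(u\seq{\vec u},e,\pi)\to(u_i,e,\bullet\cdots\bullet)&u_i\text{ of order}<j .
\end{array}
\]
In a jump, the number of dummies is the arity of $u_i$. Let $\Tr_j$ be the tree of all runs from $(t,\emptyset,\varepsilon)$. Let $\mu_j$ be the largest number of nodes of $\Tr_j$ having the same code, so that $\Tr_j$ has at most $\mu_j|t|$ nodes.

The rules preserve the following typing invariant. If the code has type $\vec a_1\lto\cdots\lto\vec a_m\lto o$, then the stack has length $m$, and its $h$-th entry has components of types $\vec a_h$ or is a dummy standing for them. Environments respect the types of slots in the same way. A dummy stands only for types of order less than $j-1$.

\begin{theorem}[Counting]\label{th:count}
Let $j\leq r$. Suppose that $t$ has $k$ contractions of order at least $j$, and none of order greater than $r$. Then
\[
\mu_j\leq2^k\quad\text{if }r=j,\qquad\qquad
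\mu_j\leq\exp_{r-j+1}(5k)\quad\text{in general}.
\]
\end{theorem}

The difficulty is that a slot with one occurrence can be called many times, because this occurrence may lie inside a shared argument. There can be as many as $|t|$ such slots, of arbitrary order. The next lemma traces every repeated use back to a contraction.

A node $(x^i,e,\pi)$ with $e(x)=c\neq\bullet$ is a \emph{request} for $(c,i)$. Its \emph{stem} is the tree path from the node just after the push of $c$ down to the request, both ends included. A \emph{site} is a node whose code is an occurrence of a slot that has at least two occurrences in $t$.

\begin{lemma}[Sharing]\label{le:share}
At every level, if two distinct nodes request the same component, then each of their stems contains a site.
\end{lemma}
\begin{proof}
Define the \emph{origin} of a node other than the root as follows. If the node is reached by a push, a pop or a jump, its origin is its parent. If it is reached by calling a component of $c$, its origin is the node at which $c$ was pushed. In all cases the origin is a proper ancestor, and its code is the syntactic parent of the code of the node. The node has the environment of its origin, extended by one binding in the case of a pop. Hence, following origins from a request for $(c,i)$ up to the binder of its slot, we reach a node at which $c$ is popped.

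There is only one such node $q$. Indeed, only jumps cause branching and they discard the stack, so the nodes whose stacks contain $c$ form a single path.

Let $\alpha\neq\beta$ request $(c,i)$. We argue by induction on the depth of $\alpha$. Both chains of origins reach $q$, so the codes of $\alpha$ and $\beta$ are occurrences of the same slot. If that slot has several occurrences, then $\alpha$ and $\beta$ are sites.

Otherwise, the two chains have the same sequence of codes. They begin at different nodes and end at the same one. They therefore contain two distinct nodes with the same code and the same origin $p$. The code determines the rule by which a node is reached, and a node reached by a push, a pop or a jump is determined by its origin and its code. So these two nodes are reached by calls. Their parents $\alpha'\neq\beta'$ request the same component of the closure pushed at $p$.

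The nodes $\alpha'$ and $\beta'$ are proper ancestors of $\alpha$ and $\beta$, and $p$ lies below $q$. Their stems are thus contained in those of $\alpha$ and $\beta$, and the induction hypothesis applies.
\end{proof}

The \emph{$j$-erasure} of a state is obtained by hereditarily deleting all components of order less than $j$, replacing a closure with no component left by $\bullet$. The behaviour of the level-$j$ machine depends only on $j$-erasures.

\begin{proof}[Proof of Theorem~\ref{th:count}]
If $h$ exceeds all the orders in $t$, then $\Tr_h$ is the syntax tree of $t$ and $\mu_h=1$. We descend from there. Let $h\geq j$, suppose that $\Tr_{h+1}$ is finite, and write $\mu=\mu_{h+1}$.

\smallskip\noindent\emph{The tree $\Tr_h$ as an unfolding.}
In $\Tr_{h+1}$, a node whose code is a slot of order $h$ is a leaf. By the typing invariant, the slot is not bound to a dummy. So the leaf requests some component $(c,i)$, with $c$ pushed at a node $p$. Call the $i$-th jump child of $p$ the \emph{target} of the leaf. Form a directed graph $\Delta$ from $\Tr_{h+1}$ by deleting the jump edges into subterms of order $h$, and adding a \emph{link} from each such leaf to its target.

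At that leaf, the level-$h$ machine would perform a call and reach $(u_i,e',\pi)$. All components in $\pi$ have order less than $h$, so this state has the same $h$-erasure as the target $(u_i,e',\bullet\cdots\bullet)$. The other transitions at level $h$ are the edges retained in $\Delta$. Hence $\Tr_h$ is isomorphic, preserving codes, to the tree of paths of $\Delta$ from the root.

\smallskip\noindent\emph{Stems along a path are disjoint.}
List the nodes of $\Tr_{h+1}$ in preorder, visiting each push child before the jump children of the same node. Tree edges go forward. So do links, because a request for a closure pushed at $p$ lies in the subtree of the push child of $p$. Thus $\Delta$ is acyclic and $\Tr_h$ is finite.

Suppose that a path takes a link from $\alpha$, and later a link from $\beta$. The stem of $\alpha$ lies in a subtree which entirely precedes the target of $\alpha$. The node $\beta$ does not precede that target, so neither $\beta$ nor any of its ancestors belongs to this subtree. The stems of $\alpha$ and $\beta$ are therefore disjoint.

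\smallskip\noindent\emph{Counting paths.}
Call a node of $\Delta$ a \emph{merge} if its in-degree is at least two. A merge is a target, and all its predecessors request the same component. By Lemma~\ref{le:share}, each of their stems contains a site. That site has order at least $h$, since it is either the request itself or a node where $\Tr_{h+1}$ performs a call.

If $t$ has no contraction of order at least $h$, there is no merge, and $\mu_h\leq\mu$. This proves $\mu_{r+1}=1$, and it settles the case $k=0$. Assume $k\geq1$ from now on.

For $h=r$ we have $\mu=1$. Each abstraction is then visited at most once, so distinct merges correspond to distinct slots of order $r$. The in-degree of a merge is at most the number $m$ of occurrences of its slot. A path to a given node is determined by a choice of incoming edge at every merge. Since $m\leq2^{m-1}$, we get $\mu_r\leq2^k$.

For $j\leq h<r$, the slots of order at least $h$ with several occurrences have at most $2k$ occurrences in total. So $\Tr_{h+1}$ has at most $2k\mu$ sites of order at least $h$. By disjointness of stems, a path from the root meets at most $2k\mu$ merges. The predecessors of a merge have occurrences of a single slot as their codes, so its in-degree is at most $(k+1)\mu\leq2k\mu$. Each node is therefore reached by at most $(2k\mu)^{2k\mu}$ paths, and
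\[
\mu_h\leq\mu\,(2k\mu)^{2k\mu}.
\]
Put $X_h=2k\mu_h\geq2$. Then $X_r\leq2^{2k}$ and $X_h\leq X_{h+1}^{X_{h+1}+1}$. For $X\geq2$ we have $1+2(X+1)\log_2X\leq2X^2$. The numbers $Y_h=2X_h^2$ thus satisfy $Y_r\leq2^{5k}$ and $Y_h\leq2^{Y_{h+1}}$. We conclude that $\mu_j\leq Y_j\leq\exp_{r-j+1}(5k)$.
\end{proof}

\subsection{A Memoizing Machine}

We turn to untyped programs. In Krivine's machine~\cite{Krivine}, a closure is a pair of a term and an environment. We split the variable rule in two by means of \emph{call states} $\call{c}{\pi}$, in which $c$ is said to be \emph{called}. The \emph{plain machine} is
\[
\begin{array}{ll}
(PQ,e,\pi)\to(P,e,c\cdot\pi)&c=(Q,e)\text{ new},\\[2pt]
(\lambda x.P,e,c\cdot\pi)\to(P,e[x\mapsto c],\pi),&\\[2pt]
(x,e,\pi)\to\call{e(x)}{\pi},&\\[2pt]
\call{c}{\pi}\to(Q,e,\pi)&c=(Q,e).
\end{array}
\]
The last rule \emph{opens} $c$. Started on $(M,\emptyset,\varepsilon)$, the machine halts with code $\star$ and an empty stack if and only if $M$ converges. Its pops correspond to the weak head steps of $M$.

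\begin{remark}\label{re:sound}
If $t$ is a certificate for $M$, then $\Tr_0$ is a single run, which projects along $\lhd$ onto the plain run of $M$. It is finite by Theorem~\ref{th:count}, and by the typing invariant it can only end with code $\star$ and an empty stack. If $t$ is linear, it has at most $|t|$ nodes. This completes the proof of Proposition~\ref{pr:adequacy}.
\end{remark}

The \emph{memoizing machine} remembers which closures behave as projections. It keeps a table, initially empty, and differs from the plain machine in two respects.
\begin{description}
\item[Recording.] Suppose that it has visited $\call{c}{\pi}$, with $\pi=\pi_1\cdots\pi_n$. If the first later call state that calls a member of $\pi$ has the form $\call{\pi_i}{\varepsilon}$, then on reaching it the machine records $(c,n)\mapsto i$, unless $(c,n)$ already has an entry.
\item[Skipping.] If $(c,|\pi|)\mapsto i$ is in the table, the machine goes from $\call{c}{\pi}$ to $\call{\pi_i}{\varepsilon}$ instead of opening $c$.
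\end{description}
Each step creates at most one closure or binding. A run can therefore be carried out in time polynomial in its length and in $|M|$, by storing its history with pointers.

\begin{lemma}[Replay]\label{le:replay}\leavevmode
\begin{enumerate}
\item Every skip can be replaced by a non-empty plain run with the same endpoints. In particular, the two machines halt on the same programs, with the same outcome.
\item Suppose that the memoizing machine visits $\call{c}{\pi}$ and later $\call{c}{\pi'}$, with $|\pi|=|\pi'|$, and that no member of $\pi$ is called in between. Then the plain machine does not halt.
\end{enumerate}
\end{lemma}

Both parts hold because a run which has not called the members of its initial stack does not depend on them. The details are in the Appendix.

\begin{theorem}[Evaluation]\label{th:memo}
Let $M$ have a certificate $t$ with $k$ contractions of order at least $2$, and none of order greater than $r\geq2$. The memoizing machine evaluates $M$ to $\star$ within
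\[
3\,|t|\cdot\exp_{r-1}(5k)
\]
steps, and within $3\,|t|\cdot2^k$ steps if $r=2$. In particular, $3|t|$ steps suffice when all contractions have order at most $1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:replay}(1), the memoizing run is a subsequence of the plain run, which is the projection of $\Tr_0$. Its states thus inherit decorations. Codes are decorated with subterms of $t$, closures with bags, and call states with the component being called. The typing invariant holds for these decorations.

We claim that a component $(c,i)$ of order at most $1$ is opened at most once. Suppose that it is opened from $\call{c}{\pi}$ and later from $\call{c}{\pi'}$. The length of both stacks is the arity of its type. Since $M$ converges, Lemma~\ref{le:replay}(2) shows that a member of $\pi$ is called in between. All components in $\pi$ have type $o$, so the first such call has an empty stack. An entry for $(c,|\pi|)$ is then present, and the machine skips at $\call{c}{\pi'}$. This is a contradiction.

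Now map the states of the memoizing run, other than call states, to nodes of $\Tr_2$. The initial state goes to the root. Pushes and pops follow the corresponding edges. The opening of a component of order at least $2$ comes directly after a variable step, since a skip leads to a component of type $o$. It follows the call edge. The opening of a component $(c,i)$ of order at most $1$ leads to the $i$-th jump child of the image of the state at which $c$ was pushed. By induction, each state has the same $2$-erasure as its image, so all these edges exist.

The map is injective. Otherwise, consider the first time that an image is repeated. If that node is reached by a push, a pop or a call, then its parent was repeated earlier. If it is the $i$-th jump child of $p$, then two components $(c,i)$ and $(c',i)$ were opened, with $c$ and $c'$ pushed at states with image $p$. Since $p$ has not been repeated, $c=c'$, contradicting the claim.

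At most two call states occur in a row, because no skip applies to an empty stack. The run has therefore at most $3\mu_2|t|$ steps. Apply Theorem~\ref{th:count} with $j=2$.
\end{proof}

\section{On the Price of Linearization}

\subsection{Complexity Classes}

A language $L$ \emph{has polynomial certificates} of a given kind if some program $M$ accepts exactly $L$, and $M\str{w}$ has a certificate of that kind and of size $\poly(|w|)$ for every $w\in L$.

\begin{corollary}\label{co:classes}
The languages having polynomial certificates of each kind below form the indicated class.
\begin{center}
\begin{tabular}{ll}
\hline
Linear & $\PT$\\
Contractions of order at most $1$ & $\PT$\\
Contractions of order at most $2$, with $O(\log|w|)$ of order $2$ & $\PT$\\
Contractions of order at most $2$ & $\NP$\\
Unrestricted & $\NP$\\
\hline
\end{tabular}
\end{center}
\end{corollary}
\begin{proof}
The last two lines follow from Theorem~\ref{th:inv}, with a polynomial clock on the machine of part (1). For the first three, running the memoizing machine with a polynomial clock decides $L$, by Theorem~\ref{th:memo}. Conversely, let $L\in\PT$. Apply Lemma~\ref{le:search} with $N_{0w}=\true$ for $w\in L$, and $N_z=\false$ for all other $z$. The resulting certificates are linear.
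\end{proof}

\subsection{Linearizing Programs}

Linearization by rewriting keeps the underlying term fixed. We now allow it to be replaced by any equivalent program. A \emph{polynomial linearization} of $M$ is an equivalent program $M'$ such that, for every accepted $w$,
\[
\lin{M'\str{w}}\leq\poly(|w|+\norm{M\str{w}}).
\]

\begin{theorem}[Linearization]\label{th:lin}
Every program has a polynomial linearization if and only if $\PT=\NP$.
\end{theorem}
\begin{proof}
If every program has one, then the first and last lines of Corollary~\ref{co:classes} define the same class.

Conversely, assume $\PT=\NP$ and fix $M$. The set of strings $1^T0w$ with $\norm{M\str{w}}\leq T$ is in $\NP$, by the proof of Theorem~\ref{th:inv}(1), and hence in $\PT$. Let $N_z$ be $\true$ on this set and $\false$ elsewhere. By Proposition~\ref{pr:adequacy}, the program $M'$ given by Lemma~\ref{le:search} is equivalent to $M$. For $T=\norm{M\str{w}}$, use the linear certificate $\true:B_1$ in round $T$ and the linear certificate $\false:B_0$ in the earlier rounds. Their total size is $O(T)$.
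\end{proof}

Weaker overheads are available unconditionally. In particular, a change of program always avoids the non-elementary cost of linearizing a fixed term.

\begin{corollary}
Every program $M$ has an equivalent program $M'$ with the following property. If $M\str{w}$ has a certificate of size $s$, with $k$ and $r$ as in Theorem~\ref{th:memo}, then
\[
\lin{M'\str{w}}\leq\poly\bigl(|w|+\min\{\,s^s,\ s\cdot\exp_{r-1}(5k)\,\}\bigr).
\]
\end{corollary}
\begin{proof}
Interleave the memoizing machine with an enumeration of resource terms by size, testing each as in Theorem~\ref{th:inv}(1). Up to renaming, there are $s^{O(s)}$ closed resource terms of size at most $s$. This deterministic algorithm accepts the same strings as $M$, within a time bound of the displayed form. Let $N_{1^T0w}$ be $\true$ if it accepts $w$ within $T$ steps, let all other $N_z$ be $\false$, and apply Lemma~\ref{le:search}.
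\end{proof}

Finally, the factor $2^k$ at order two is optimal up to the constant in the exponent, for arbitrary evaluators. The Exponential Time Hypothesis~\cite{IP} asserts that, for some $\delta>0$, satisfiability of 3-CNF formulas with $n$ variables cannot be decided in time $2^{\delta n}\poly(n)$.

\begin{corollary}
Under the Exponential Time Hypothesis, there is $\epsilon>0$ for which no deterministic algorithm has both of the following properties. It accepts only convergent programs. It accepts $M$ in time $2^{\epsilon k}\poly(|M|+|t|)$ whenever $M$ has a certificate $t$ with $k$ contractions of order $2$ and none of higher order.
\end{corollary}
\begin{proof}
Turn a 3-CNF formula with $n$ variables into a circuit $C$. Let $M=\Sat_C\,{\star}\,\Omega$, where $\Omega=(\lambda x.xx)(\lambda x.xx)$. If $C$ is unsatisfiable, then $M$ does not converge. Otherwise, applying the certificate of type $B_1$ from Proposition~\ref{pr:sat} to $\seq{\star}\seq{}$ gives a certificate for $M$ of polynomial size, with $k\leq2n$. Running the algorithm with a clock would decide satisfiability in time $2^{2\epsilon n}\poly(n)$. Take $\epsilon=\delta/2$.
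\end{proof}

\section{Related Work}

Our starting point is the calculus of Dal Lago and Olimpieri~\cite{DLO}, which builds on polyadic approximations~\cite{MPV} and makes contractions visible in the terms that represent derivations. That work, like those of Kfoury~\cite{Kfoury} and of Pautasso and Ronchi Della Rocca~\cite{PR}, is concerned with producing a linear or quantitative counterpart of a given term. Theorem~\ref{th:lin} concerns all equivalent programs at once. Its deterministic background is due to de Carvalho~\cite{deCarvalho} and to Accattoli and Dal Lago~\cite{ADL}. Mazza~\cite{Mazza} relates affine approximations to Boolean circuits and derives the Cook--Levin theorem from this relation.

The closest precedents on the complexity of idempotency are the following. Neergaard and Mairson~\cite{NM} show that without idempotency, type inference amounts to normalization. Dudenhefner and Rehof~\cite{DR} prove that typability in bounded multiset dimension is in $\NP$, by a nondeterministic reduction to unification, and that it is $\mathbf{PSPACE}$-complete in bounded set-theoretic dimension. The easy half of Theorem~\ref{th:inv} uses the same guess-and-unify idea. Idempotent derivations also serve as certificates in higher-order model checking~\cite{Kobayashi}. What we add is the converse simulation, by a single program and with a bound for each input.

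Implicit characterizations of $\NP$ in light logics extend the language with a sum or a nondeterministic choice~\cite{Maurel,GMR}. Here the language is deterministic, and the difference between $\PT$ and $\NP$ lies in a structural rule of the type system.

Removing one order at the cost of one exponential is the classical way of bounding simply typed reductions~\cite{Schwichtenberg,Beckmann}. Those bounds place the size or height of the term at the top of a tower determined by the largest order in it. In Theorem~\ref{th:count}, both the top and the height of the tower depend on the contractions alone. The table of our machine is in the spirit of Cook's simulation of two-way pushdown automata~\cite{CookPDA}. Terui~\cite{Terui} combines Krivine's machine with evaluation in the Scott model to determine the complexity of Boolean-valued simply typed terms at each order. Our machine works on untyped terms and has to discover the first-order behaviour of closures as it runs.

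\section{Conclusion}

Idempotent intersection types have a quantitative meaning of their own: their derivations measure nondeterministic time. The nondeterminism first appears with contractions of order two, and removing it at polynomial cost is possible exactly when $\PT=\NP$.

Three questions remain. Our simulation has polynomial overhead, and we do not know whether it can be made quasi-linear. It uses empty bags, so it does not apply as it stands to the system without empty intersections, which characterizes strong normalization. Finally, our conditional lower bound concerns order two. We do not know whether another evaluator can lower the tower of Theorem~\ref{th:memo} for $r\geq3$.

\appendix
\section*{Appendix}

\subsection*{Expansion}

\begin{proof}[Proof of Lemma~\ref{le:exp}]
Consider one step $(\lambda x.P)\,Q\,\vec S\to P\{Q/x\}\,\vec S$ between programs. The certificate $t'$ consists of some $p'\lhd P\{Q/x\}$ applied to a sequence of bags. Let $q_1,\dots,q_n$ be the subterms of $p'$ that approximate the substituted copies of $Q$. They are pairwise disjoint, and they are closed because $Q$ is. Hence $n\leq\br(t')$.

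Replace each $q_i$ by a slot $x^i$ of the same type, obtaining $p\lhd P$. Let $t$ be $(\lambda x^{[n]}.p)\seq{q_1,\dots,q_n}$ applied to the original sequence of bags. It has the type of $t'$, each new slot occurs exactly once, and $|t|=|t'|+2n+2$.

In a family of disjoint closed subterms of $t$, at most one contains the new binder. Each of the others lies in some $q_i$, or in one of the original bags, or in $p$ while avoiding every $x^i$. They correspond to disjoint closed subterms of $t'$. So $\br(t)\leq\br(t')+1$. The bounds for $m$ steps follow by summation.
\end{proof}

\subsection*{Uniformity}

\begin{proof}[Proof of Lemma~\ref{le:unif}]
\emph{Compilation.} We use environment-passing combinators in the style of~\cite{Curien}:
\begin{align*}
\mathsf Z&=\lambda e.\,e\,(\lambda xe'.\,x),&
\mathsf S&=\lambda fe.\,e\,(\lambda xe'.\,f\,e'),\\
\mathsf A&=\lambda fge.\,f\,e\,(g\,e),&
\mathsf L&=\lambda fex.\,f\,(\lambda p.\,p\,x\,e).
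\end{align*}
For pure terms in de Bruijn notation, set
\[
0^*=\mathsf Z,\qquad(i+1)^*=\mathsf S\,i^*,\qquad(PQ)^*=\mathsf A\,P^*Q^*,\qquad(\lambda.P)^*=\mathsf L\,P^* .
\]
By induction on $P$, applying $P^*$ to the nested pairs of the variables in scope gives a term $\beta$-equal to $P$. In particular, $N^*\star=_\beta N$ for closed $N$.

\smallskip\noindent\emph{Compiling certificates.} The type of an environment from which one reads index $i$ at type $a$ is $D_i(a)$, where
\[
D_0(a)=\seq{\seq{a}\lto\seq{}\lto a}\lto a,\qquad
D_{i+1}(a)=\seq{\seq{}\lto\seq{D_i(a)}\lto a}\lto a .
\]
Let $t$ be a certificate for $N$, and let $u:a$ be a subterm of $t$ approximating $P$. List the free slot \emph{occurrences} of $u$ from left to right. Let $i_1,\dots,i_l$ be their de Bruijn indices relative to $u$, and $a_1,\dots,a_l$ their types. We construct a closed $u^*\lhd P^*$ of type
\[
\seq{D_{i_1}(a_1),\dots,D_{i_l}(a_l)}\lto a .
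\]
Binders without a superscript have one slot below.
\begin{itemize}
\item For a variable of index $0$, take $\lambda e.\,e\seq{\lambda x.\lambda e'^{[0]}.\,x}$. For index $i+1$, apply $\lambda f.\lambda e.\,e\seq{\lambda x^{[0]}.\lambda e'.\,f\seq{e'}}$ to the singleton bag containing the term for index $i$.
\item For $u=u_0\seq{u_1,\dots,u_n}$, take
\[
\bigl(\lambda f.\lambda g^{[n]}.\lambda e^{[l]}.\ f\,\vec e_0\,\seq{g^1\vec e_1,\dots,g^n\vec e_n}\bigr)\,\seq{u_0^*}\,\seq{u_1^*,\dots,u_n^*},
\]
where the bag $\vec e_h$ lists the slots of $e$ that correspond to the free occurrences in $u_h$.
\item For $u=\lambda x^{[n]}.u_0$, take
\[
\bigl(\lambda f.\lambda e^{[l]}.\lambda x^{[n]}.\ f\seq{d_1,\dots,d_{l'}}\bigr)\,\seq{u_0^*},
\]
with one $d_h$ for each free occurrence in $u_0$. If that occurrence is $x^i$, then $d_h=\lambda p.\,p\seq{x^i}\seq{}$. Otherwise it is the $h'$-th free occurrence of $u$ for some $h'$, and $d_h=\lambda p.\,p\seq{}\seq{e^{h'}}$.
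\end{itemize}
The required types follow from the definition of $D_i$. In the last clause, each slot $x^i$ has the same type and the same number of occurrences as in $u$. Every other slot introduced by the construction occurs exactly once. Each node of $t$ contributes $O(|t|)$ to the size. Thus $t^*\seq{}$ is a certificate for $N^*\star$ of size $O(|t|^2)$, with the type and the contractions of $t$, and it is linear if $t$ is.

\smallskip\noindent\emph{Loading.} Encode the four combinators by the four strings $0bb'$, and an application $XY$ by $1\,\mathrm{code}(X)\,\mathrm{code}(Y)$. Define
\[
\mathsf{Parse}=\Theta(\lambda p\,s\,k.\ s\,C_0\,C_1\,{\star}),\qquad
C_1=\lambda s_1.\ p\,s_1\,\bigl(\lambda x\,s_2.\ p\,s_2\,(\lambda y\,s_3.\ k\,(xy)\,s_3)\bigr).
\]
Here $C_0$ reads two more bits by case analysis, and applies $k$ to the corresponding combinator and to the remaining string. By induction on a combinator expression $X$, for all closed $K$ and all strings $w$,
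\[
\mathsf{Parse}\,\str{\mathrm{code}(X)\,w}\,K\ \to^*\ K\,X\,\str{w}
\]
in $O(|\mathrm{code}(X)|)$ steps. The variable $s$ occurs once, in head position. The input string can therefore be replaced by a term that reduces to it, at the additional cost of that reduction.

Let $F$ compute $z\mapsto\mathrm{code}(N_z^*)$, as in Proposition~\ref{pr:tm}, and put
\[
U=\lambda s.\ \mathsf{Parse}\,(Fs)\,(\lambda x\,s'.\ x\,{\star}).
\]
Then $U\str{z}$ reduces to $N_z^*\star$ in $\poly(|z|)$ steps. Apply Lemma~\ref{le:exp} to $t^*\seq{}$.
\end{proof}

\subsection*{Replay}

\begin{proof}[Proof of Lemma~\ref{le:replay}]
A closure is created on top of the stack, enters an environment only when it is popped, and never returns to the stack. Hence, in every state of the memoizing run, the members of the stack are distinct, have never been called, and are not reachable from any environment.

We prove the following property by induction on the time $\tau$ at which an entry $(c,n)\mapsto i$ is recorded.
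\begin{quote}
For every stack $\rho$ of length $n$, the plain machine has a non-empty run from $\call{c}{\rho}$ to $\call{\rho_i}{\varepsilon}$. Every closure called before the last state of this run is either created during the run, or was called by the memoizing machine before time $\tau$.
\end{quote}
Let the entry arise from $\call{c}{\pi}$ at time $\sigma$ and $\call{\pi_i}{\varepsilon}$ at time $\tau$. The skips between these times use entries recorded before $\tau$. Expanding them by the induction hypothesis gives a plain run from $\call{c}{\pi}$ to $\call{\pi_i}{\varepsilon}$. Every closure that it calls before its last state is new, or was called by the memoizing machine before $\tau$.

No member of $\pi$ is of either kind. It had not been called up to time $\sigma$, and by the recording condition it is not called strictly between $\sigma$ and $\tau$. So the run moves the members of $\pi$ around without opening them. They are distinct and unreachable from every other closure that existed at time $\sigma$, including $c$. Replacing each $\pi_h$ by $\rho_h$ throughout therefore gives a plain run from $\call{c}{\rho}$ to $\call{\rho_i}{\varepsilon}$, and leaves those other closures unchanged. This proves the property, and part (1) follows.

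For part (2), expand the skips between $\call{c}{\pi}$ and $\call{c}{\pi'}$. As above, the resulting plain run calls no member of $\pi$. The same replacement shows that, for every stack $\rho$ of length $|\pi|$, the plain machine goes in at least one step from $\call{c}{\rho}$ to some $\call{c}{\rho'}$ with $|\rho'|=|\rho|$. Iterating gives an infinite run from $\call{c}{\pi}$. By part (1), this state lies on the plain run of the program.
\end{proof}

\end{document}
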